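\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gz}{\mathfrak z}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\crit}{crit}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
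\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Isotropic submanifolds and the Chow group of $K3$ surfaces]{Isotropic submanifolds of moduli spaces and the Chow group of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix a complex projective $K3$ surface $X$. By Beauville and Voisin~\cite{BV}, all points on rational curves have the same class $c_X\in CH_0(X)$, and every product of two divisors is a multiple of $c_X$. O'Grady~\cite{OG} introduced the subsets
\[
S_g(X):=\{[x_1]+\dots+[x_g]+ac_X\mid x_i\in X,\ a\in\ZZ\}\subset CH_0(X).
\]
Suppose that the space of $H$-stable sheaves with Mukai vector $v$ is non-empty, of dimension $2d(v)$. He conjectured that its closure among semistable sheaves satisfies
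\begin{equation}\label{ogrady}
\{c_2(F)\mid [F]\in\overline{\gM}_v(X,H)^{\rm st}\}=\{\gz\in S_{d(v)}(X)\mid\deg\gz=c_2(v)\}.
\end{equation}
The main theorem of~\cite{OG}, which followed work of Huybrechts~\cite{Huy} on spherical objects, proves this under assumptions on $v$, $H$ or the Picard number. Voisin~\cite{Voi} treated simple vector bundles. Shen, Yin and Zhao~\cite{SYZ} proved the conjecture by showing that every $E\in D^b(X)$ has $c_2(E)\in S_{d(E)}(X)$, where $2d(E)=\dim\Ext^1(E,E)$. On smooth projective moduli spaces of dimension $2d$, a fibre $c_2^{-1}(\gz)$ has dimension at least $k$ exactly when $\gz\in S_{d-k}(X)$, by~\cite{Voi,SYZ} and Li--Zhang~\cite{LZ}. A twisted version is in~\cite{CLZZ}.

Thus the image of $c_2$ and the dimensions of its fibres are known. We will determine which submanifolds the fibres can approximate. They are isotropic by Mumford's theorem~\cite{Mum}, and it turns out that on convex pieces there is no further restriction.

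\begin{dfn}
A \emph{moduli space} is a smooth connected quasi-projective variety $M$, with a Severi--Brauer scheme $B\to M$ and a perfect complex $\cE$ on $B\times X$, such that each Kodaira--Spencer map $T_bB\to\Ext^1(\cE_b,\cE_b)$ is surjective with kernel the vertical tangent space. For $b$ over $y\in M$ we let $c_2(y):=c_2(\cE_b)$. Mukai's symplectic form on $M$ is denoted by $\sigma_M$.
\end{dfn}

Examples are the components of $\gM_v(X,H)^{\rm st}$ for arbitrary $v$ and $H$, the smooth projective moduli spaces of Bridgeland stable objects, and \'etale charts of the space of simple complexes without negative self-extensions~\cite{Ina}.

We call a holomorphic map a \emph{limit} of maps of a given kind if, on each relatively compact subdomain, it is a uniform limit of holomorphic maps of that kind defined on the subdomain. Our main result is the following.

\begin{thm}\label{thm:main}
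Let $M$ be a moduli space of dimension $2d$, and let $\gz\in CH_0(X)$ have the same degree as the classes $c_2(y)$. Let $D\subset\CC^k$ be a convex domain, $0\le k\le d$, and $f\colon D\to M$ a holomorphic immersion. The following are equivalent:
\begin{enumerate}
\item $f$ is a limit of maps $f_n$ such that $c_2(f_n(t))=\gz$ for all $t$.
\item $f^*\sigma_M=0$ and $\gz\in S_{d-k}(X)$.
\end{enumerate}
\end{thm}

The case $k=0$ is~\eqref{ogrady}, with the moduli space replaced by any non-empty subset that is open in the classical topology. The case $k=d$ says that every Lagrangian ball, of any size, is a limit of balls on which $c_2$ is a multiple of $c_X$.

O'Grady's starting point was that two moduli spaces of equal dimension should carry the same classes, up to $\ZZ c_X$. This gives a generically finite correspondence between them which respects the symplectic forms, compare~\cite[Prop.~1.3]{OG}. We prove a converse.

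\begin{thm}\label{thm:maps}
Let $M$, $M'$ be moduli spaces of dimension $2d$. Let $U\subset M$ be an open subset biholomorphic to a convex domain, and $\varphi\colon U\to M'$ a holomorphic map. Then $\varphi^*\sigma_{M'}=\sigma_M$ if and only if $\varphi$ is a limit of maps $\varphi_n$ such that
\[
c_2(\varphi_n(y))-c_2(y)\in\ZZ c_X\quad\text{for all }y.
\]
Each $\varphi_n$ is a branch of an algebraic correspondence \'etale over $M$ and $M'$. Either space may be replaced by $X^d$, with $\sum[x_i]$ in place of $c_2$.
\end{thm}

\begin{crl}\label{crl:cover}
Let $M$ be a moduli space of dimension $2d$. There are a scheme $\Gamma$ of finite type, an integer $a$, and \emph{surjective \'etale} morphisms $\pi\colon\Gamma\to M$ and $(x_1,\dots,x_d)\colon\Gamma\to X^d$ such that $c_2(\pi(\gamma))=\sum_i[x_i(\gamma)]+ac_X$ for all $\gamma\in\Gamma$.
\end{crl}

Lastly we extend Equality~\eqref{ogrady} to all objects of $D^b(X)$. A perfect complex $\cE$ on $B\times X$, with $B$ of finite type, is \emph{versal} if the formal neighbourhood of each $b\in B$ is smooth over the deformation functor of $\cE_b$. For sheaves, the usual open subsets of Quot schemes are examples.

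\begin{thm}\label{thm:all}
Let $\cE$ be versal and $B_0$ a reduced irreducible component of $B$. Let $2\delta$ be the generic rank of Mukai's form on $B_0$, and $a$ the degree of $c_2(\cE_b)$ for $b\in B_0$. For every non-empty $U\subset B_0$, open in the classical topology,
\[
\{c_2(\cE_b)\mid b\in U\}=\{\gz\in S_\delta(X)\mid\deg\gz=a\}.
\]
\end{thm}

By semicontinuity $\delta\le d(\cE_b)$ on $B_0$, so this contains the bound of~\cite{SYZ}. The inequality can be strict: for $\cO_x^{\oplus n}$ the two numbers are $n$ and $n^2$.

Let us separate the known parts of Theorem~\ref{thm:main} from the new ones. For smooth projective moduli spaces, (1)$\Rightarrow$(2) follows from~\cite{Mum,Voi,LZ}. The case $k=0$ can be deduced from~\cite{OG,SYZ} and the density of orbits on $X$, see~\cite{Mac} and~\cite[Lemma~3.5]{Voi}. The new content is (2)$\Rightarrow$(1) for $k>0$, already for $M=X$. The nearest results we know concern density of first-order jets of elliptic or rational curves on certain $K3$ surfaces~\cite{CL,Bal}. Our proofs use no known case of~\eqref{ogrady}.

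The idea is as follows. A cotangent vector to a linear system $|L|$ at a smooth curve determines a point of its Jacobian, hence a $0$-cycle on $X$. Call a holomorphic function on an open subset of $|L|$ \emph{null} if its differential always gives the zero class. We first approximate curve germs in $X$ by constant cycle curves. Here we use torsion values of sections of Jacobian fibrations, a device familiar from~\cite{Mac,HuyC,VoiT}, and a theorem of Andr\'e, Corvaja, Zannier and Gao~\cite{ACZ}. By taking critical values we then show that every polynomial in the Taylor coefficients of the curve at a suitable point is a limit of null functions. It follows that Hamiltonian flows on Hilbert schemes are limits of maps preserving rational equivalence. We pass to other moduli spaces by a version for complexes of Voisin's degeneracy locus construction~\cite{Voi,LZ}.

\medskip\noindent
\textbf{Notation and conventions.}
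We fix a non-zero holomorphic $2$-form $\sigma_X$, a very ample divisor $H$, and an irreducible rational curve $R\subset X$ (see~\cite{MM}). \emph{Darboux coordinates} on $X$ satisfy $\sigma_X=dq\wedge dp$. The Hamiltonian field $\xi_h$ is defined by $\sigma(\xi_h,\cdot)=dh$. We write $\crit$ for the value at a specified non-degenerate critical point.

\section{Preliminaries}

\subsection{Families of $0$-cycles}
The group $A\subset CH_0(X)$ of classes of degree $0$ is divisible, and torsion-free by~\cite{Roi}. Thus it is a $\QQ$-vector space. Let $\cl{\gz}:=\gz-(\deg\gz)c_X$, and let $A_g\subset A$ be the image of $S_g(X)$.

Let $Y$ be smooth and quasi-projective. A class $Z\in CH^2(Y\times X)_\QQ$ defines a map $c\colon Y\to A$, $y\mapsto\cl{Z_y}$, and a closed $2$-form $\sigma_Y:=Z^*\sigma_X$. Given pairs $(Y_j,c_j)$ and $a_j\in\QQ^*$, their \emph{weighted product} is $\prod Y_j$ with $c=\sum a_jc_j$. Its form is $\sum a_j\sigma_{Y_j}$.

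\begin{lmm}\label{lmm:mumford}
The fibres of $c$ and the sets $c^{-1}(A_g)$ are countable unions of closed subvarieties. Let $f\colon D\to Y$ be a holomorphic map from a connected manifold, with $c\circ f=z$ on a non-empty open set. Then $c=z$ on the Zariski closure of $f(D)$. This closure is isotropic, and $f^*\sigma_Y=0$.
\end{lmm}
\begin{proof}
For the fibres see~\cite[Ch.~10]{VoiB}. The set $c^{-1}(A_g)$ is the projection of such a fibre in $Y\times X^g$. By Baire's theorem and the identity principle, $f(D)$ lies in one closed subvariety of $c^{-1}(z)$. Now apply Mumford's theorem~\cite{Mum,VoiB} to the Zariski closure.
\end{proof}

In particular $c\circ f=c'\circ f'$ implies $f^*\sigma_Y=f'^*\sigma_{Y'}$, as one sees on $Y\times Y'$ with weights $(1,-1)$. A map or submanifold on which $c$ vanishes is called \emph{null}. On $X$ itself we take $c(x)=\cl{x}$.

For $E\in D^b(X)$ let $c(E):=\cl{c_2(E)}=-\cl{\ch_2(E)}$. This is additive in triangles and vanishes on line bundles. For a family of objects, $\sigma_Y$ is the pull-back of Mukai's form $\int_X\tr(\xi\circ\xi')\wedge\sigma_X$ by the Kodaira--Spencer map, up to a universal constant which we absorb into Mukai's form. Indeed, in Hodge cohomology $\ch_2$ is half the trace of the square of the Atiyah class; see~\cite[Ch.~10]{HL} and~\cite[Prop.~1.3]{OG}.

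\subsection{Cones}
A family of objects over a smooth base is \emph{coisotropic} if the image $W$ of each Kodaira--Spencer map satisfies $W^\perp\subset W$.

Let $\cE$ be a family over a smooth quasi-projective $B$. Let $G$ be a sum of copies of one line bundle, with $\Ext^i(G,\cE_b)=0$ for all $b$ and all $i>0$. The relative $\RHom(G,\cE)$ is represented by a complex of vector bundles in degrees $\le0$. Let $\cK$ be its term of degree $0$. Then $\cK_b$ surjects onto $\Hom(G,\cE_b)$, and over the total space of $\cK$ there is a tautological morphism $G\to\cE$.

\begin{lmm}\label{lmm:cone}
If $\cE$ is coisotropic, so is the cone of the tautological morphism.
\end{lmm}
\begin{proof}
At a given point write $G\to E\xrightarrow{\pi}E'\xrightarrow{\partial}G[1]$ for the triangle, and $W$, $W'$ for the Kodaira--Spencer images of $E$, $E'$. The classes $\eta_u\in W$ and $\xi_u\in W'$ of a tangent vector $u$ satisfy $\xi_u\pi=\pi\eta_u$. Vertical vectors give all classes $\pi\psi\partial$ with $\psi\in\Hom(G,E)$. Since $\Ext^1(G,G)=0$, these are exactly the $\xi\in\Ext^1(E',E')$ with $\xi\pi=0$. Therefore
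\begin{equation}\label{crit}
\xi\pi=\pi\eta\ \text{ with }\eta\in W\quad\Longrightarrow\quad\xi\in W'.
\end{equation}
Let $\xi\in W'^\perp$. Orthogonality to the $\pi\psi\partial$ and Serre duality give $\partial\xi\pi=0$. Hence $\xi\pi=\pi\eta_0$ for some $\eta_0\in\Ext^1(E,E)$. Let $\eta\in W$. Since $\Ext^1(G,E)=0$, we have $\eta=\theta\pi$ with $\theta\in\Ext^1(E',E)$, and $\pi\theta\in W'$ by~\eqref{crit}. Thus
\[
\tr(\eta_0\eta)=\tr(\pi\eta_0\theta)=\tr(\xi\pi\theta)=0.
\]
So $\eta_0\in W^\perp\subset W$, and $\xi\in W'$ by~\eqref{crit}.
\end{proof}

\subsection{Maps of convex sets}
Let $K\subset\CC^k$ be compact and convex. \emph{Near $K$} means on a convex open neighbourhood, which we shrink freely. For $n\ge k$ we identify $K$ with $K\times\{0\}\subset\CC^n$. A map to $Y$ is \emph{approximable} if near $K$ it is a uniform limit of null maps.

We use the following standard facts~\cite[Ch.~2, 3, 5]{For}. On a convex domain, holomorphic vector bundles and projective bundles are trivial, exact sequences of vector bundles split, and polynomials are dense among holomorphic functions. An immersion near $K$ into an $n$-manifold extends to a local biholomorphism near $K\subset\CC^n$, with any prescribed transverse frame as its first derivatives in the new variables. We call such an extension a \emph{tubular neighbourhood}.

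\begin{lmm}\label{lmm:normal}
Let $f$ be an isotropic immersion near $K$ into a holomorphic symplectic manifold $Y$ of dimension $2d$. It extends to a map $F$ near $K\subset\CC^{2d}$ with $F^*\sigma_Y=\sum_i dt_i\wedge dt_{d+i}$. Along $\CC^k$, we may require $dF(\CC^d)$ to be any given Lagrangian subbundle of $f^*TY$ containing the image of $df$.
\end{lmm}
\begin{proof}
Complete the $\partial f/\partial t_i$ to a suitable symplectic frame and take the corresponding tubular neighbourhood. The two forms then agree at the points of $\CC^k$. Contracting the transverse variables gives a primitive of their difference vanishing to second order along $\CC^k$. Moser's argument now applies.
\end{proof}

\subsection{Null functions}
Let $L=\cO_X(mH)$ and let $C\in|L|$ be smooth, of genus $g=\dim|L|$. Contraction with $\sigma_X$ identifies $T_C|L|$ with $H^0(K_C)$. Thus $T_C^*|L|$ is the universal cover of the Jacobian, and we get a $\QQ$-linear map $e\colon T^*_C|L|\to A$ with
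\[
e\Big(\int_y^x\Big)=\cl{x}-\cl{y},\qquad e\Big(\int_\lambda\Big)=0\quad\text{for }\lambda\in H_1(C,\QQ).
\]
Suppose that, in Darboux coordinates, the curves $C$ contain graphs $q=Q(C,p)$. A tangent vector $\alpha$ to $|L|$ corresponds to the differential $(\partial_\alpha Q)\,dp$. Hence
\begin{equation}\label{action}
S(C,p):=\int_0^pQ(C,p)\,dp\qquad\text{satisfies}\qquad
\partial_CS(C,p)=\int_{(Q(C,0),0)}^{(Q(C,p),p)}.
\end{equation}
For graphs $p=P(C,q)$ the analogous formula has the opposite sign.

On a product of linear systems let $e$ be the sum of the maps of the factors. A holomorphic function $\Phi$ on an open subset $\Delta$ is \emph{null} if $e(d\Phi)=0$ wherever all the curves are smooth. Let $\cW(\Delta)$ consist of the functions which are uniform limits of null functions on each relatively compact open subset. Null functions form a $\QQ$-vector space, so $\cW(\Delta)$ is a closed real subspace of $\cO(\Delta)$.

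\begin{lmm}\label{lmm:critval}
Let $\Delta'$ be a small neighbourhood of a smooth curve $C'_0\in|L'|$. Let $\Theta\in\cW(\Delta')$ have a non-degenerate critical point at $C'_0$, and let $\Theta_i\in\cW(\Delta\times\Delta')$. The Taylor coefficients at $\ve=0$ of
\[
\crit_{C'}\Big(\Theta(C')+\sum_i\ve_i\Theta_i(C,C')\Big)
\]
belong to $\cW(\Delta)$.
\end{lmm}
\begin{proof}
The critical value in $C'$ of a null function is null, because the $C'$-component of the differential vanishes at the critical point. Non-degenerate critical points persist under approximation. So for $\Delta_1\Subset\Delta$ and small real $\ve$, the displayed function is in $\cW(\Delta_1)$. Its Taylor coefficients are limits of real difference quotients.
\end{proof}

\section{Curves and linear systems}\label{sec:curves}

We need the following result on the Betti map of a section of an abelian scheme. This is the locally defined map giving the real coordinates of a logarithm of the section in a basis of periods.

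\begin{thm}[{\cite[Thm.~2.3.2 and Prop.~2.1.1]{ACZ}}]\label{thm:acz}
Consider a principally polarized abelian scheme of relative dimension $g$ over a smooth connected complex variety. Suppose that it has no non-trivial endomorphism over any finite cover, and that the image of the base in $\mathcal A_g$ has dimension at least $g$. Then the Betti map of a non-torsion section is a submersion on a dense open set.
\end{thm}

\begin{lmm}\label{lmm:betti}
For $m\gg0$ there is a dense set of smooth curves $C_1\in|mH|$, transverse to $R$, with the following property. Near $C_1$ there is a holomorphic $1$-form $\theta$ with $e\circ\theta=0$ such that, for some $\lambda\in H_1(C_1,\RR)$, the form $\theta-\int_\lambda$ has a non-degenerate zero at $C_1$.
\end{lmm}
\begin{proof}
The triples $(C,r_1,r_2)$, with $C$ smooth and transverse to $R$ and $r_1\ne r_2$ in $C\cap R$, form a finite \'etale cover of a Zariski open subset of $|mH|$. We check the hypotheses of Theorem~\ref{thm:acz} for the Jacobians over one component.

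Since $H^1(X,\QQ)=0$, the monodromy on $H^1(C,\QQ)$ is Zariski dense in the symplectic group~\cite[Thm.~5.10]{Del}. This excludes endomorphisms. From $H^0(T_X)=H^1(T_X(-mH))=0$ we get $H^0(T_X|_C)=0$, so the curves, and hence their Jacobians, have $g$ moduli. Finally let $C$ tend to a smooth curve tangent to $R$, in such a way that $r_1$ and $r_2$ collide. We may assume that these triples lie in one component. If $n(r_2-r_1)$ vanished on it, the periods $n\int_{r_1}^{r_2}$ would tend to $0$, hence would eventually be $0$. This contradicts $r_1\neq r_2$, by Abel's theorem.

Take $\theta=\int_{r_1}^{r_2}$ and write $\theta(C)=\int_{\beta(C)}$ with $\beta(C)$ a real homology class. On a dense open set $\beta$ is a local diffeomorphism. For $C_1$ in this set let $\lambda=\beta(C_1)$.
\end{proof}

Let $(q,p)$ be holomorphic coordinates centred at a point of $X$. Trivialize $\cO_X(H)$ near that point by a global section $s_0$, and choose two quotients $s_i/s_0$ which are local coordinates. Taylor expansion in these shows that the following holds for small $\rho$:
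\begin{quote}
$(*)$\quad Every holomorphic function on the chart is a uniform limit on $\{|q|,|p|\le2\rho\}$ of sections of the bundles $\cO_X(mH)$.
\end{quote}
Each approximating section may be taken with $m$ as large as we wish, and then perturbed into any dense subset of $H^0(\cO_X(mH))$.

\begin{prp}\label{prp:curves}
Assume $(*)$, and let $\kappa(q)$ be a polynomial with $|\kappa|<\rho$ for $|q|\le2\rho$. Then $\kappa$ is a uniform limit on $|q|<\rho$ of holomorphic functions whose graphs are null.
\end{prp}
\begin{proof}
Approximate $p-\kappa(q)$ by the equation of a curve $C_1$ as in Lemma~\ref{lmm:betti}. The curves $C$ near $C_1$ contain graphs $q\mapsto\gamma(C,q)$, defined near $|q|\le\rho$ and close to the graph of $\kappa$. It suffices to approximate $\gamma(C_1,\cdot)$, with $C_1$ now fixed.

Let $\nu(C,q)=\int_{r(C)}^{\gamma(C,q)}$, for a local branch $r(C)$ of $C\cap R$ and a continuous choice of paths. Choose rational classes $\lambda_n\to\lambda$. By the implicit function theorem, the equation
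\[
\theta(C)-\int_{\lambda_n}+\frac1n\,\nu(C,q)=0
\]
has holomorphic solutions $C=C^{(n)}(q)$ converging uniformly to $C_1$. Applying $e$ gives $\cl{\gamma(C^{(n)}(q),q)}=0$.
\end{proof}

\begin{lmm}\label{lmm:powers}
Let $C_0\in|L|$ be smooth and $x\in C_0$. On a neighbourhood $\Delta$ of $C_0$ there is a holomorphic function $v$ with $v(C_0)=0$, whose differential at $C_0$ is evaluation of differentials at $x$, and such that $bv^n\in\cW(\Delta)$ for all $b\in\CC$ and $n\ge1$.
\end{lmm}
\begin{proof}
Take Darboux coordinates at $x$ with $C_0$ transverse to $\{p=0\}$, and let $v=Q(C,0)$. For a small holomorphic function $h(q)$ let
\[
\Phi_h(C):=\crit_{q,p}\big(S(C,p)-qp+h(q)\big).
\]
The critical point is the intersection $y_h$ of $C$ with the graph $p=h'(q)$. By~\eqref{action}, $e(d\Phi_h)=\cl{y_h}-\cl{y_0}$. Thus $\Phi_{h_1}-\Phi_{h_2}$ is null if both graphs are null. By Proposition~\ref{prp:curves}, $\Phi_{\ve h}-\Phi_0\in\cW(\Delta)$ for any polynomial $h$ and small $\ve$. The derivative at $\ve=0$ is $h(v)$.
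\end{proof}

By Proposition~\ref{prp:curves} there are two null discs in $X$ crossing transversally at a point $o$. \emph{We fix $o$, Darboux coordinates $(q,p)$ at $o$ with these discs as axes, and $\rho$ satisfying $(*)$.}

\begin{prp}\label{prp:algebra}
Let $\Delta\subset|L|^n$ be open and $0<\rho'\le\rho$. Suppose that for $C=(C_1,\dots,C_n)\in\Delta$ each $C_j$ contains a graph $q=Q_j(C,p)$, $|p|<\rho'$, where $Q_j$ is holomorphic in $(C,p)$ and $|Q_j|<\rho$. Then $\cW(\Delta)$ contains every complex polynomial in the Taylor coefficients of the $Q_j$ at $p=0$.
\end{prp}
\begin{proof}
Taylor coefficients are limits of difference quotients. So it suffices to treat a product $b\prod_{i=1}^lQ_{j_i}(C,p_i)$, with $b\in\CC$ and $|p_i|<\rho'$, on a subset $\Delta_1\Subset\Delta$.

Let $F(p)$ be a polynomial with simple roots whose set of roots is $\{p_1,\dots,p_l\}$. Approximate $F$ and $F'$ by general sections $s$ and $s'$ of some $L'=\cO_X(m'H)$. The curve $C'_0=\{s=0\}$ is smooth, of genus $g'$ say, and the differential $\alpha=\pm\operatorname{Res}(s'\sigma_X/s)$ has simple zeros. Each $C'$ in a small neighbourhood $\Delta'$ of $C_0'$ contains graphs $p=P_i(C',q)$, $|q|<\rho$, with $P_i$ close to the constant $p_i$. On these graphs in $C_0'$, the form $\alpha$ is close to $dq$ for a suitable sign. On $\Delta_1\times\Delta'$ let
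\[
T_i(C,C'):=\crit_{q,p}\Big(\int_0^pQ_{j_i}(C,p)\,dp-qp+\int_0^qP_i(C',q)\,dq\Big).
\]
The critical point is the intersection $x_i$ of the two graphs near $(Q_{j_i}(C,p_i),p_i)$. The axes are null, so~\eqref{action} gives $e(\partial_CT_i)=\cl{x_i}$ and $e(\partial_{C'}T_i)=-\cl{x_i}$. Thus $T_i$ is null.

The zeros of $\alpha$ impose $g'-1$ conditions on $H^0(K_{C_0'})$. Choose independent ones $z_2,\dots,z_{g'}$, and a point $z_1$ where $\alpha\ne0$. The functions $v_1,\dots,v_{g'}$ given by Lemma~\ref{lmm:powers} at these points are local coordinates at $C_0'$. After rescaling $v_1$ we have $\partial/\partial v_1=\alpha$ at $C'_0$. Apply Lemma~\ref{lmm:critval} to
\[
\tfrac12(v_1^2+\dots+v_{g'}^2)+\ve_0\,bv_1^l+\ve_1T_1+\dots+\ve_lT_l .
\]
For $\ve_0=0$ the critical point satisfies $v_1=\sum_i\ve_iw_i(C)+O(|\ve|^2)$, where $w_i=-\partial_\alpha T_i$ is the integral of $\alpha$ along the $i$-th graph of $C'_0$ from $q=0$ to $x_i$. The $\ve_0$-derivative of the critical value is $bv_1^l$, evaluated at the critical point. So the coefficient of $\ve_0\ve_1\cdots\ve_l$ is $l!\,b\prod w_i$, and this lies in $\cW(\Delta_1)$. As $s\to F$ and $s'\to F'$, the functions $w_i$ converge uniformly on $\Delta_1$ to $Q_{j_i}(C,p_i)$.
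\end{proof}

\section{Hilbert schemes}

In this section $P$ is a weighted product of Hilbert schemes of $X\setminus\{o\}$:
\begin{equation}\label{hilb}
P=\prod_j(X\setminus\{o\})^{[N_j]},\qquad c=\sum_ja_j\cl{Z_j},\qquad N=\sum_jN_j .
\end{equation}

\subsection{Translations along curves}
Fix $j$, and let $L=\cO_X(mH)$ with $m\gg0$. Let $J$ be the moduli space of rank-one torsion-free sheaves of Euler characteristic $\chi(\cO_C)-N_j$ on integral curves $C\in|L|$. These sheaves are stable on $X$, and $J$ is smooth and irreducible of dimension $2g$. Let $\pi\colon J\to|L|$ be the support map. For $C$ integral and $Z\subset C$ of length $N_j$, let
\[
\iota(Z,C):=\cI_Z/\cI_C\in J.
\]
Then $c(\iota(Z,C))=\cl{Z}$.

\begin{lmm}\label{lmm:transl}
\begin{enumerate}
\item The map $\iota$ is an immersion. The orthogonal of its tangent image is the image of the tangent space to $\{Z=\mathrm{const}\}$.
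\item For $\theta\in T_C^*|L|$, the field $\xi$ defined along $\pi^{-1}(C)$ by $\sigma_J(\xi,\cdot)=\pi^*\theta$ has a time-one flow $\tau_\theta$ on $\pi^{-1}(C)$, holomorphic in all the data. If $C$ is smooth, then $c(\tau_\theta G)=c(G)-e(\theta)$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1): The tangent image $W$ is coisotropic, by Lemma~\ref{lmm:cone} applied to $L^{-1}\to\cI_Z$. The form $\iota^*\sigma_J$ is pulled back from the Hilbert scheme, so it has rank $2N_j$. Hence $\dim W=g+N_j$, which is the dimension of the source. Both statements follow.

(2): Over smooth curves, parametrize $J$ submersively by the sheaves $\cO_C(nH-\sum x_i)$, with $n\gg0$ and distinct points $x_i=(Q_i(C,p_i),p_i)$. Then $c=\sum\cl{x_i}$, and $\sigma_J$ pulls back to $\sum\partial_CQ_i\wedge dp_i$. By~\eqref{action}, $\xi$ is vertical and moves $\sum\int^{x_i}$ with velocity $-\theta$. This gives the formula. It also shows that functions pulled back by $\pi$ Poisson commute on a dense open set, hence everywhere. Their flows therefore preserve all fibres of the proper map $\pi$. Taking functions with differential $\theta$ at $C$ gives $\tau_\theta$.
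\end{proof}

\begin{lmm}\label{lmm:integral}
For $m\ge3$, non-integral curves have codimension at least $m-2$ in $|mH|$.
\end{lmm}
\begin{proof}
Consider sums of $l\ge2$ integral curves $C_i$ of degrees $b_i$, with $\sum b_i=b=mH^2$. By the Hodge index theorem $\dim|C_i|=C_i^2/2+1\le b_i^2/(2H^2)+1$. The codimension is therefore at least
\[
\frac{\sum b_i(b-b_i)}{2H^2}-l+1\ \ge\ \frac{l(b-1)}{2H^2}-l+1\ \ge\ m-2.\qedhere
\]
\end{proof}

\subsection{Hamiltonian flows}
Let $\Omega\subset\CC^{2N}$ be a convex domain and $t\mapsto(Z_j(t))_j$ a local biholomorphism $\Omega\to P$. Pull back $c$ and $\sigma_P$ to $\Omega$.

\begin{prp}\label{prp:flows}
Let $h_\tau\in\cO(\Omega)$ depend continuously on $\tau\in[0,1]$. Near any compact set on which the Hamiltonian flow exists up to time one, the time-one map is a uniform limit of holomorphic maps preserving $c$.
\end{prp}
\begin{proof}
We may assume $N>0$. Approximating $h_\tau$ by a piecewise constant family, we may assume $h_\tau=h$. Take convex domains $\Omega'\Subset\Omega''\Subset\Omega$, with $\Omega'$ containing the trajectories, and a point $t^0\in\Omega'$ at which all $Z_j$ are reduced.

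\smallskip
\emph{Step 1: choice of curves.}
Take $m$ so large that the sheaves $\cI_{Z_j(t)}\otimes\cI_o^2\otimes L$ are globally generated and have no higher cohomology. Their sections form a trivial bundle $\cK_j$ on $\Omega$. Given $\lambda\in\cO(\Omega)$, the sections of $\cI_{Z_j(t)}\otimes L$ with $1$-jet $q-\lambda(t)p$ at $o$ form a $\cK_j$-torsor, which has a holomorphic section. By Lemma~\ref{lmm:integral} we may assume that non-integral curves have codimension $>2N$ in each fibre of the torsor. After adding a small general constant section of $\cK_j$, the curves are therefore integral for all $t$. By Bertini's theorem they are smooth at $t=t^0$.

In this way choose families $C_1(t),\dots,C_n(t)$, with $C_i(t)\supset Z_{j(i)}(t)$, as follows. For $i\le2N$ take $\lambda$ to be the $i$-th coordinate of $t$. Then, for each $j$, add enough families that their equations generate $\cI_{Z_j(t)}$ along $Z_j(t)$ for all $t\in\overline{\Omega''}$. One section of the torsor and its translates by a frame of $\cK_j$, slightly perturbed, will do.

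Let $I\to\Omega$ be the manifold of tuples $(t,C_1,\dots,C_n)$ with $C_i$ integral and containing $Z_{j(i)}(t)$. Our families define a section $s$. The projection $I\to|L|^n$ is an immersion along $s(\overline{\Omega''})$. Indeed, a vector in its kernel gives elements of $\Hom(\cI_{Z_j},\cO_{Z_j})$ which kill a set of generators.

\smallskip
\emph{Step 2: choice of a function.}
By compactness, the hypothesis of Proposition~\ref{prp:algebra} holds on a neighbourhood $\Delta$ of the image of $s(\overline{\Omega''})$. A section of $L$ vanishing on a germ of an integral curve vanishes on the whole curve. Hence finitely many Taylor coefficients define a map
\[
\mu=(\mu',\mu'')\colon\Delta\to\CC^{2N}\times\CC^l
\]
which is an immersion along this image. We take for $\mu'$ the slopes of the first $2N$ curves. Then $\mu(s(t))=(t,\gamma(t))$, with $\gamma$ holomorphic.

Along $s$, the differential of $\mu''-\gamma(\mu')$ is injective on the vertical tangent bundle of $I$. Trivialize that bundle over $\Omega''$ and choose a holomorphic left inverse $\ell(t)$. The components of $u=\ell(\mu')(\mu''-\gamma(\mu'))$ are then fibre coordinates on $I$ centred at $s$. Set
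\[
\Phi=h(\mu')+\sum_i b_i(\mu')u_i+b\sum_i u_i^2 .
\]
Choose $b_i\in\cO(\Omega'')$ so that the vertical derivative of $\Phi$ vanishes along $s$. Choose the constant $b$ so large that the vertical Hessian is non-degenerate along $s(\overline{\Omega'})$. The fibrewise critical value is $h$.

Now $\Phi$ is the pull-back by $\mu$ of a holomorphic function on the convex domain $\Omega''\times\CC^l$. By Proposition~\ref{prp:algebra} it is a limit of null functions. Their fibrewise critical points converge to $s$, and their critical values to $h$. As flows depend continuously on the Hamiltonian, we may assume that $\Phi$ itself is null, with non-degenerate critical section $s$ and $h=\Phi\circ s$. The curves of $s(t^0)$ are still smooth.

\smallskip
\emph{Step 3: maps preserving $c$.}
For small $\ve$ and $t\in\Omega'$ we look for points $t_0=t,t_1,\dots,t_n$ near $t$, and curves $C=(C_1,\dots,C_n)$ near those of $s(t)$. We require that $t_i$ differ from $t_{i-1}$ only in the subscheme of index $j=j(i)$, and that
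\begin{equation}\label{chain}
\iota(Z_j(t_i),C_i)=\tau_{\theta_i}\,\iota(Z_j(t_{i-1}),C_i),\qquad\theta_i=\frac{\ve}{a_j}\,\partial_{C_i}\Phi(C).
\end{equation}
Take local coordinates $(Z,y,w)$ on $J$ in which the branch of $\iota$ is $\{w=0\}$ and $y$ parametrizes the curves through $Z$. The unknowns are the $t_i$ and the coordinates $y_i$ of $C_i$ over $Z_j(t_{i-1})$.

The $Z$-components of~\eqref{chain} determine $t_i=t+O(\ve)$ as holomorphic functions of $(t,y,\ve)$. Since $\tau_{\theta_i}$ preserves supports, only the $w$-components remain to be solved. They are divisible by $\ve$. By Item~(1) of Lemma~\ref{lmm:transl}, the quotients at $\ve=0$ are the vertical derivatives of $\Phi$ on $I$, up to an invertible matrix. Non-degeneracy and the implicit function theorem give a unique local solution, holomorphic also at $\ve=0$. By uniqueness these solutions glue. We obtain maps $g_\ve\colon\Omega'\to\Omega$, $t\mapsto t_n$, with $g_0=\mathrm{id}$.

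Let $\xi_i$ be the derivative of $t_i-t_{i-1}$ at $\ve=0$. Since $\iota^*\sigma_J$ comes from the Hilbert scheme, $\sigma_P(\xi_i,\cdot)=s^*(\partial_{C_i}\Phi)$. Summing over $i$ gives
\[
g_\ve=\mathrm{id}+\ve\,\xi_h+O(\ve^2).
\]
If $\ve$ is rational and $t$ is near $t^0$, Item~(2) of Lemma~\ref{lmm:transl} gives
\[
c(g_\ve(t))-c(t)=-\sum_ia_{j(i)}e(\theta_i)=-\ve\,e(d\Phi)=0 .
\]
By Lemma~\ref{lmm:mumford} this holds on all of $\Omega'$. Finally the iterates $(g_{1/\nu})^{\circ\nu}$ converge to the time-one flow of $\xi_h$. This last step is Euler's method, used as in Anders\'en--Lempert theory~\cite[Ch.~4]{For}.
\end{proof}

\begin{crl}\label{crl:hilb}
Let $K\subset\CC^N$ be compact and convex. Every Lagrangian immersion near $K$ into $P$ is approximable.
\end{crl}
\begin{proof}
There is a null Lagrangian immersion: map a neighbourhood of $K$ into a product of $N$ disjoint smooth discs of $R\setminus\{o\}$.

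Any two Lagrangian immersions are joined by a piecewise smooth path of such. To see this assume $0\in K$. Dilation of the source moves an immersion into a small Darboux ball centred at $f(0)$, where the path $\tau^{-1}f(\tau t)$ joins it to a linear one. The claim follows because the bundle of isotropic $N$-frames over $P$ is connected.

It remains to show that approximability is locally constant along a smooth path $f_\tau$. Let $F\colon\Omega\to P$ be a convex tubular neighbourhood of $f_{\tau_0}$. For $\tau$ near $\tau_0$, write $f_\tau=F\circ j_\tau$ with $j_\tau$ close to the inclusion. The covector field $\sigma_P(\partial_\tau j_\tau,\cdot)$ along $j_\tau$ restricts to a closed form, because all the $j_\tau$ are Lagrangian. Take a primitive and extend it, linearly in the transverse variables, to a function $h_\tau$ whose differential along $j_\tau$ is that covector field. The $h_\tau$ are defined on a fixed convex neighbourhood of $K$, and can be chosen continuously in $\tau$. Their flow carries $j_\tau$ to $j_{\tau'}$ for all $\tau,\tau'$ near $\tau_0$. Null approximations of $f_\tau$ lift to $\Omega$ near $K$. Composing them with the maps of Proposition~\ref{prp:flows} gives null approximations of $f_{\tau'}$.
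\end{proof}

\section{Moduli spaces}

We work with weighted products of moduli spaces. These include $X^d$, since $X$ is the moduli space of the ideals $\cI_x$.

\begin{prp}\label{prp:lagr}
Let $Y$ be such a product, of dimension $2d$, and let $K\subset\CC^d$ be compact and convex. Every Lagrangian immersion $f$ near $K$ into $Y$ is approximable.
\end{prp}
\begin{proof}
\emph{Step 1: passage to Hilbert schemes.}
We construct a smooth morphism $\pi\colon B\to Y$, a lift $s$ of $f$, and a morphism $\gamma\colon B\to P$, with $P$ as in~\eqref{hilb}, such that $c\circ\gamma=c\circ\pi$ and the image of $d\gamma$ is everywhere coisotropic.

It suffices to treat each factor of $Y$ separately. Begin with its Severi--Brauer scheme, to which the corresponding component of $f$ lifts. The family $\cE$ on it is coisotropic. After a shift, its members have cohomology in degrees $\le0$. For $m\gg0$, uniformly in $b$, the sheaves $\cH^i(\cE_b)(mH)$ are globally generated without higher cohomology. Apply Lemma~\ref{lmm:cone} with $G=\cO_X(-mH)^{\oplus n}$, so that $\cK=\cK_1^{\oplus n}$. Take $n\gg0$, and restrict to the $n$-tuples which span a fibre of $\cK_1$. Our map lifts again, since its pull-back of $\cK_1$ is trivial. The morphisms $G\to\cH^0(\cE_b)$ are surjective. So the cones, shifted by $[-1]$, have smaller cohomological amplitude, or are the kernels of these surjections if the $\cE_b$ were sheaves. Second syzygies on a surface are locally free. Repeating the construction, we reach a coisotropic family of vector bundles $F_b$ of rank $r\ge2$.

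Now apply Lemma~\ref{lmm:cone} to the morphisms $\phi\colon\cO_X(-mH)^{\oplus(r-1)}\to F_b$, with a new $m\gg0$. Those which degenerate along a curve have codimension $>d$. Indeed, fix $2d+2$ members of $|H|$, no three through a point. Such a $\phi$ degenerates at $d+1$ distinct points of their union. For $m\gg0$ the values at these points are independent, and each point moves in one parameter and imposes two conditions.

By triviality of bundles near $K$, there is a holomorphic family $\phi_t$ of rank $r-1$ at $o$. After adding a small general constant section, every $\phi_t$ has finite degeneracy locus not containing $o$. Let $B$ be the open set of all $(b,\phi)$ with this property. By Hilbert--Burch the cokernels are twists of ideal sheaves of finite subschemes, and this defines $\gamma$. Each step changes $c$ at most by a sign, which we absorb into the weight.

\smallskip
\emph{Step 2: descent.}
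Let $W$ be the image of $d\gamma$ along $s$. Since $\gamma^*\sigma_P=\pi^*\sigma_Y$ has rank $2d$, the bundle $W$ has rank $N+d$, and $W/W^\perp\cong f^*TY$. Thus $\gamma\circ s$ is an isotropic immersion whose tangent bundle $T$ meets $W^\perp$ trivially. The image of $W^\perp$ in $T^\perp/T$ is Lagrangian. Let $\Lambda\supset T$ be the preimage of a Lagrangian complement. Then $\Lambda\cap W^\perp=0$, so $\Lambda$ is transverse to $W$.

By Lemma~\ref{lmm:normal}, $\gamma\circ s$ extends to a Lagrangian immersion $f^+$ near $K\subset\CC^N$, tangent to $\Lambda$. Using a tubular neighbourhood of $s$, extend $s$ to a map $\hat s$ near $K\subset\CC^{N+d}$ such that $\gamma\circ\hat s$ is an immersion tangent to $W$. In a tubular neighbourhood of $\gamma\circ s$, the maps $f^+$ and $\gamma\circ\hat s$ are embeddings meeting transversally along $\CC^d$.

By Corollary~\ref{crl:hilb} there are null maps $f_n^+\to f^+$. By transversality there are maps $\alpha_n$, $\beta_n$ near $K\subset\CC^d$, converging to the inclusions, with $f_n^+\circ\alpha_n=\gamma\circ\hat s\circ\beta_n$. The maps $\pi\circ\hat s\circ\beta_n$ are null and converge to $f$.
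\end{proof}

\begin{crl}\label{crl:graph}
Let $Y$, $Y'$ be weighted products of moduli spaces, both of dimension $2d$. Let $F$, $F'$ be local biholomorphisms to $Y$, $Y'$, defined near a compact convex $K\subset\CC^{2d}$, with $F^*\sigma_Y=F'^*\sigma_{Y'}$. Then near $K$ the map $F'$ is a uniform limit of maps $F'_n$ with $c\circ F_n'=c\circ F$.
\end{crl}
\begin{proof}
Apply Proposition~\ref{prp:lagr} to $(F,F')$ and $Y\times Y'$ with weights $(1,-1)$. Since $F$ is a local biholomorphism, we can reparametrize the approximations, by maps tending to the identity, so that their first component is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The equivalence follows from Corollary~\ref{crl:graph} and Lemma~\ref{lmm:mumford}. By the same lemma $\varphi_n$ is symplectic, and the Zariski closure of its graph is isotropic, hence of dimension $2d$. So the graph is a branch of its closure, and lifts to an open subset of the normalization. There both projections are local biholomorphisms, hence \'etale.
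\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:cover}]
By Darboux's theorem and Theorem~\ref{thm:maps}, each point of $M$ and each point of $X^d$ lies in the image of a correspondence which is \'etale over both and preserves $c$. These images are Zariski open, so finitely many cover both spaces. Let $\Gamma$ be the disjoint union of those correspondences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2), and write $\cl{\gz}=\cl{x_1}+\dots+\cl{x_{d-k}}$. Let $K\subset D$ be compact and convex. Immerse a neighbourhood of $K$ into the smooth part of $\{(x_1,\dots,x_{d-k})\}\times R^k\subset X^d$. This immersion is isotropic and has class $\cl{\gz}$. Extend it and $f$ by Lemma~\ref{lmm:normal}, apply Corollary~\ref{crl:graph}, and restrict to $\CC^k$. This gives (1).

Assume (1). By Lemma~\ref{lmm:mumford} the $f_n$ are isotropic, hence so is $f$. Some $f_n$ parametrizes a $k$-dimensional isotropic germ $V$ on which $c_2=\gz$. Let $\ell\subset X$ be a disc crossing $R$ transversally. By Lemma~\ref{lmm:normal} there is a germ of symplectic map $M\to X^d$ taking $V$ to a germ of $\{\mathrm{pt}\}\times\ell^k$ which crosses $X^{d-k}\times R^k$ transversally. The intersection persists when we approximate the map by one preserving $c$. Thus $\gz\in S_{d-k}(X)$.
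\end{proof}

\section{Unstable objects}

We decompose objects in the manner of~\cite{SYZ}, and keep track of their deformations. Given $E\in D^b(X)$, filter each cohomology sheaf by dimension of support and then by the Harder--Narasimhan filtration for Gieseker $H$-stability. For each resulting semistable piece, list its \emph{distinct} Jordan--H\"older factors. The concatenation $F_1,\dots,F_l$ of these lists is the list of \emph{constituents} of $E$. We have $c(E)=\sum n_ic(F_i)$, where the $n_i\ne0$ are the signed multiplicities.

\begin{lmm}\label{lmm:formal}
Let $n=\sum2d(F_i)$. There is a deformation of $E$ over $\CC[[t_1,\dots,t_n]]$ whose Mukai form is non-degenerate at the origin.
\end{lmm}
\begin{proof}
Let $E'\to E\to E''$ be a triangle with $\Ext^i(E',E'')=0$ for $i\le0$. By duality $\Ext^i(E'',E')=0$ for $i\ge2$. Given deformations of $E'$ and $E''$, their relative $\RHom$ over the product of the two formal bases is therefore represented by a free complex in degrees $\le1$. So the extension class lifts, and we get a deformation of $E$. Its Mukai form is the sum of the two forms, by additivity of the trace. Applying this to truncations and to the above filtrations, we may assume that $E$ is a semistable sheaf.

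Consider the GIT construction of the moduli space from a Quot scheme with group $G$~\cite[\S4.3]{HL}. Let $\Spec\Lambda$ be the preimage of an affine neighbourhood of $[E]$, and $\cU$ the universal sheaf. Let $x$ be a point representing $E$. The closure of its orbit contains a point $x_0$ with closed orbit, representing the associated polystable sheaf $E_0$.

For every $\Lambda$-module $V$, the Kodaira--Spencer map $\operatorname{Der}(\Lambda,V)\to\Ext^1(\cU,\cU\otimes V)$ is surjective, and its kernel is the image of $\operatorname{Lie}(G)\otimes V$. Thus each $h\in\Lambda^G$ gives a natural transformation $dh\colon\Ext^1(\cU,\cU\otimes V)\to V$. Represent $\RHom(\cU,\cU)$ by a complex $K^0\to K^1\to K^2$ of finite projective modules. By Yoneda's lemma, $dh$ is an element of $\operatorname{coker}(K^{2\vee}\to K^{1\vee})$ mapping to zero in $K^{0\vee}$. By relative Serre duality it is the pairing with a class $\xi_h\in\Ext^1(\cU,\cU)$. Lift $\xi_h$ to a derivation $D_h$ of $\Lambda$. The regular functions $\sigma(\xi_h,\xi_{h'})$ are constant on orbits, so they take the same values at $x$ and at $x_0$.

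Let $\mathfrak a$ be the ideal of the orbit of $x_0$. By reductivity $\mathfrak a^G$ surjects onto $(\mathfrak a/\mathfrak a^2)^G$, which is the space of $\operatorname{Aut}(E_0)$-invariant linear forms on the normal space $\Ext^1(E_0,E_0)$. Hence the $\xi_h(x_0)$ span
\[
\Ext^1(E_0,E_0)^{\operatorname{Aut}(E_0)}=\bigoplus_i\Ext^1(F_i,F_i),
\]
a symplectic subspace of dimension $n$. Choose $h_1,\dots,h_n$ giving a basis. The matrix $\sigma(\xi_{h_i},\xi_{h_j})(x)$ is then invertible. The ring homomorphism
\[
\Lambda\to\CC[[t_1,\dots,t_n]],\qquad\lambda\mapsto\Big(\exp\big(\textstyle\sum t_iD_{h_i}\big)\lambda\Big)(x)
\]
defines the required deformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Spread out the constituents of the geometric generic member over $B_0$. We obtain a smooth connected variety $B'$, \'etale over $B_0$ and with image disjoint from the other components, and families of stable sheaves whose fibres at each $b\in B'$ are the constituents of $\cE_b$. They define a morphism $\phi\colon B'\to Y$ to a product of moduli spaces with weights $n_i$, and $\phi$ preserves $c$. Thus $\sigma_{B'}=\phi^*\sigma_Y$.

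By versality, the deformation of $\cE_b$ in Lemma~\ref{lmm:formal} is induced by a formal map to $B$. Its source is reduced, so it factors through $B_0$. Hence $\sigma_{B'}$ has rank at least $\dim Y$ at $b$. It follows that $\phi$ is a submersion and $\dim Y=2\delta$.

By Darboux's theorem and Corollary~\ref{crl:graph}, applied to $Y$ and $X^\delta$ in both orders, $c$ maps every non-empty open subset of $Y$ onto $A_\delta$. Since $\phi$ is open, $c(U)\supset A_\delta$. Moreover $c$ takes values in $A_\delta$ on a dense Zariski open subset of $B_0$. By Lemma~\ref{lmm:mumford}, applied to resolutions of affine open subsets, it does so on all of $B_0$.
\end{proof}

\section{Loose ends}

\noindent
\textbf{Limits cannot be avoided.}
By Lemma~\ref{lmm:mumford}, the locus $c(y)=c(y')$ in $M\times M'$ is a countable union of subvarieties of dimension at most $2d$. So only countably many algebraic correspondences occur in Theorem~\ref{thm:maps}. For $d>0$ there are uncountably many symplectic germs at a point, and most of them do not preserve $c$.

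\medskip\noindent
\textbf{Other sources.}
Some hypothesis on $D$ is needed in Theorem~\ref{thm:main}. Take a very general $C\in|mH|$ with $m\gg0$. The inclusion $C\to X$ is Lagrangian. It is rigid as a map because $H^0(T_X|_C)=0$, and it is not null by Mumford's theorem. Hence it is not a limit of null maps. We used convexity to trivialize bundles, to approximate by polynomials and to connect Lagrangian immersions, and our argument does not settle the following.

\begin{qst}
Is every Lagrangian immersion of a Stein manifold into a moduli space a limit of null maps?
\end{qst}

\end{document}
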